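# Ramsey numbers of linear partite hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every linear $k$-uniform $k$-partite hypergraph $H$ with $n$ vertices and maximum degree $\Delta$ satisfies
$$r(H)\le 2k(16k\Delta)^{\Delta}\,n .$$
The previous bound, due to Conlon, Fox and Sudakov, was $2^{O_k(\Delta^{k-1})}n$. For each fixed $k$, a random construction shows that the new exponent $O(\Delta\log \Delta)$ is best possible up to the logarithm. In particular, the triple system of a Latin square of order $d$ has Ramsey number $2^{d^{1+o(1)}}$. The proof rests on an embedding theorem in which the edges, rather than the vertices, are added one at a time.

## 1 Introduction

The *Ramsey number* $r(H)$ of a $k$-uniform hypergraph $H$ is the least $N$ for which every red-blue colouring of the edges of $K_N^{(k)}$ contains a monochromatic copy of $H$. More generally, $r(H,F)$ is the least $N$ which forces a red $H$ or a blue $F$, and $r(H;q)$ is the analogue of $r(H)$ for $q$ colours.

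Chvátal, Rödl, Szemerédi and Trotter [3] proved that a graph with $n$ vertices and maximum degree $\Delta$ has Ramsey number at most $c(\Delta)n$. The growth of $c(\Delta)$ is now understood. Graham, Rödl and Ruciński [13] constructed bipartite graphs which require $c(\Delta)\ge 2^{\Omega(\Delta)}$. Conlon [4] and Fox and Sudakov [11] matched this for bipartite graphs, and Draganić and Sudakov [8] recently did so for all graphs.

Hypergraphs of bounded degree also have linear Ramsey numbers. Conlon, Fox and Sudakov [5] bounded the constant by a tower of height $k$. For four or more colours, the work of Bradač, Hunter and Sudakov [2] and of Draganić and Sudakov [8] determines it up to a constant factor at the top of the tower.

Much less is known about the hypergraph counterpart of the bipartite case. A $k$-uniform hypergraph is *$k$-partite* if its vertices can be split into $k$ classes so that every edge has one vertex in each class. The main tool of [5] is a Turán theorem for such hypergraphs, which gives
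$$r(H)\le 2^{O_k(\Delta^{k-1})}\,n. \tag{1}$$
The exponent $\Delta^{k-1}$ is also what one obtains by treating $H$ as a complete $k$-partite hypergraph with classes of size $\Delta$. A random colouring, on the other hand, gives a lower bound whose exponent is only linear in $\Delta$. A similar gap appears for Turán numbers in the work of Fox, Sankar, Simkin, Tidor and Zhou [10].

A hypergraph is *linear* if any two edges have at most one vertex in common. The basic test case for the gap is linear. Given a Latin square of order $d$, take its rows, columns and symbols as vertices and its $d^2$ cells as edges. This hypergraph has $3d$ vertices and is $d$-regular, so its Ramsey number lies between $2^{\Omega(d)}$ and $2^{O(d^2)}$. The upper bound holds even for $K_{d,d,d}$, which has $d$ times as many edges. We know of no earlier argument that takes advantage of the missing edges.

Our main result closes the gap for linear hypergraphs, up to a logarithmic factor in the exponent.

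**Theorem 1.** *Every linear $k$-uniform $k$-partite hypergraph $H$ with $n$ vertices and maximum degree at most $\Delta$ satisfies*
$$r(H)\le 2k(16k\Delta)^{\Delta}\,n .$$

In Section 4 we construct such hypergraphs with $r(H)\ge 2^{c_k\Delta}n$. Hence, for every fixed $k$, the best constant in Theorem 1 is $2^{\Delta^{1+o(1)}}$, and the power of $\Delta$ does not depend on the uniformity.

To state the embedding theorem behind this, let $G$ be a $k$-uniform hypergraph and let $L_1,\dots,L_k$ be non-empty sets of its vertices, not necessarily disjoint. The *density* of $G$ on $(L_1,\dots,L_k)$ is the proportion of tuples in $L_1\times\dots\times L_k$ whose entries are distinct and form an edge. Call $(V_1,\dots,V_k)$ *$(\alpha,\delta)$-dense* if $G$ has density at least $\delta$ on $(L_1,\dots,L_k)$ whenever $L_i\subseteq V_i$ and $|L_i|\ge\alpha|V_i|$ for all $i$.

**Theorem 2.** *Let $H$ be a linear $k$-uniform hypergraph with $n$ vertices and maximum degree at most $\Delta$. Let $0<\delta\le1$ and*
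$$0<\alpha\le \frac1{4k}\left(\frac{\delta}{2}\right)^{\Delta-1}.$$
*Let $G$ be a $k$-uniform hypergraph, and assign to each vertex $v$ of $H$ a set $V_v\subseteq V(G)$ of size at least $2n$. Suppose that $(V_v)_{v\in e}$ is $(\alpha,\delta)$-dense for every edge $e$ of $H$. Then the number of embeddings $f$ of $H$ into $G$ with $f(v)\in V_v$ for all $v$ is at least*
$$\left(\frac\delta2\right)^{e(H)}\prod_{v\in V(H)}\frac{|V_v|}{2}.$$

It is known that density conditions on vertex sets alone suffice for counting a fixed linear hypergraph. This goes back to Kohayakawa, Nagle, Rödl and Schacht [14]; see also [7]. The standard counting argument needs $\alpha$ to be exponentially small in the number of edges of $H$. In Theorem 2 it is only exponentially small in the maximum degree, and $H$ may have linear order. For graphs this is the greedy embedding lemma of Graham, Rödl and Ruciński [12], and we deduce Theorem 1 by their dichotomy between dense and sparse pairs.

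The greedy proof does not carry over to hypergraphs. Once a vertex has been embedded, its link imposes conditions on sets of $k-1$ vertices, and the hypothesis says nothing about the link of an individual vertex. We therefore never fix the image of any vertex. We count all embeddings at once and show that each new edge costs a factor of at most $2/\delta$. Inductions on ratios of this kind are familiar from the proof of the Lovász local lemma and from the counting method of Rosenfeld [15].

We prove Theorem 2 in Section 2. In Section 3 we deduce an off-diagonal form of Theorem 1, in which the linear hypergraph need not be partite and the partite hypergraph need not be linear, together with a multicolour version. Section 4 contains the lower bound. Our argument does not settle the corresponding Turán problem or the case of non-linear hypergraphs, and we discuss both in Section 5. Throughout, $k\ge2$, degree bounds are positive integers, and logarithms are to base 2.

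## 2 An embedding theorem for linear hypergraphs

For a set $E$ of edges of $H$, let $\mathcal F(E)$ be the set of injections $f:V(H)\to V(G)$ such that $f(v)\in V_v$ for every vertex $v$ and $f(e)$ is an edge of $G$ for every $e\in E$. Write $Z(E)=|\mathcal F(E)|$. Since $|V_v|\ge2n$, choosing the images one at a time gives
$$Z(\emptyset)\ge\prod_{v}\frac{|V_v|}2 .$$
Theorem 2 therefore follows by applying the next lemma once for each edge of $H$.

**Lemma 1.** *Under the hypotheses of Theorem 2, for every $E\subseteq E(H)$ and every $e\in E$,*
$$Z(E)\ge\frac\delta2\,Z(E\setminus\{e\}).$$

**Proof.** We use induction on $|E|$. Put $E'=E\setminus\{e\}$, and suppose that the lemma holds for all sets with fewer than $|E|$ edges.

For $f\in\mathcal F(E')$ and $v\in e$, define the *list* $L_v(f)$ to be the set of vertices $x\in V_v$ such that

1. $x\notin f(V(H)\setminus e)$, and
2. $f(e'\setminus\{v\})\cup\{x\}$ is an edge of $G$ for every $e'\in E'$ containing $v$.

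Note that $f(v)\in L_v(f)$. Since $H$ is linear, an edge $e'\in E'$ containing $v$ has no other vertex in $e$. Thus the lists depend only on the restriction of $f$ to $V(H)\setminus e$. We first show that they are usually large.

**Claim 1.** *For each $v\in e$, at most $Z(E')/2k$ maps $f\in\mathcal F(E')$ satisfy $|L_v(f)|<\alpha|V_v|$.*

*Proof.* Let $E_v$ consist of the edges of $E'$ which do not contain $v$. It is obtained from $E'$ by deleting at most $\Delta-1$ edges. Applying the induction hypothesis to each deletion gives
$$Z(E_v)\le (2/\delta)^{\Delta-1}Z(E').$$

Group the maps $f\in\mathcal F(E')$ with $|L_v(f)|<\alpha|V_v|$ according to their restriction $g$ to $V(H)\setminus\{v\}$. The list $L_v(f)$ is determined by $g$ and contains $f(v)$, so each group has fewer than $\alpha|V_v|$ members.

On the other hand, sending $v$ to any vertex of $V_v$ not used by $g$ extends $g$ to a member of $\mathcal F(E_v)$, because no edge of $E_v$ contains $v$. There are at least $|V_v|-n\ge|V_v|/2$ such vertices. Different maps $g$ give different extensions, so there are at most $2Z(E_v)/|V_v|$ groups. The total number of maps in these groups is therefore at most
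$$2\alpha Z(E_v)\le 2\alpha(2/\delta)^{\Delta-1}Z(E')\le \frac{Z(E')}{2k}. \qquad\Box$$

Call $f\in\mathcal F(E')$ *good* if $|L_v(f)|\ge\alpha|V_v|$ for all $k$ vertices $v\in e$. By Claim 1, at least half of the maps in $\mathcal F(E')$ are good. Group the good maps according to their restriction $h$ to $V(H)\setminus e$. Fix one group, and let $(L_v)_{v\in e}$ be the lists determined by $h$. The group has at most $\prod_{v\in e}|L_v|$ members.

As $(V_v)_{v\in e}$ is $(\alpha,\delta)$-dense, at least $\delta\prod_{v\in e}|L_v|$ tuples $(x_v)_{v\in e}\in\prod_{v\in e}L_v$ form an edge of $G$. For each such tuple, extend $h$ by sending $v$ to $x_v$ for every $v\in e$. We check that this extension lies in $\mathcal F(E)$.

- It is injective, since the $x_v$ are distinct and satisfy condition 1.
- It maps $e$ to an edge, by the choice of the tuple.
- It maps every edge of $E'$ disjoint from $e$ to an edge, since $h$ does.
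- Every other edge of $E'$ meets $e$ in exactly one vertex, and so is mapped to an edge by condition 2.

Hence the number of members of $\mathcal F(E)$ which restrict to $h$ is at least $\delta$ times the size of the group. Summing over the groups gives $Z(E)\ge\delta Z(E')/2$. $\Box$

**Remark.** Linearity cannot be dropped from Theorem 2. The cyclic triangles of a large random tournament form a 3-uniform hypergraph with density close to $1/4$ on every triple of linear-sized sets. However, no four vertices span three of its edges.

## 3 The Ramsey theorem

If the red hypergraph does not satisfy the hypothesis of Theorem 2, then there are $k$ large sets on which it has very small density. The following standard lemma finds a blue partite hypergraph on these sets. A similar use of the local lemma appears in [6].

**Lemma 2.** *Let $F$ be a $k$-uniform $k$-partite hypergraph with at most $n$ vertices and maximum degree at most $D$. Let $B$ be a $k$-uniform hypergraph with density at most $1/(8kD)$ on $(L_1,\dots,L_k)$, where $|L_i|\ge 8kn$ for each $i$. Then the complement of $B$ contains a copy of $F$.*

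**Proof.** We use the following form of the Lovász local lemma (see [1]). Consider a finite family of events, each determined by some of a collection of independent random variables. Suppose that, for every event, the probabilities of all events sharing a variable with it, itself included, sum to at most $1/4$. Then with positive probability none of the events occurs.

Map each vertex in the $i$th class of $F$ to a uniformly random vertex of $L_i$, independently. For each edge of $F$, consider the event that it is mapped to an edge of $B$. This has probability at most $1/(8kD)$. For each pair of vertices of $F$, consider the event that they have the same image. This has probability at most $1/(8kn)$.

The probabilities of the events involving any given vertex sum to at most
$$\frac{D}{8kD}+\frac n{8kn}=\frac1{4k}.$$
Each event involves at most $k$ vertices, so the local lemma applies. We obtain an injection which maps no edge of $F$ to an edge of $B$. $\Box$

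Theorem 1 is the case $F=H$, $D=\Delta$ of the next result.

**Theorem 3.** *Let $H$ be a linear $k$-uniform hypergraph with maximum degree at most $\Delta$, and let $F$ be a $k$-uniform $k$-partite hypergraph with maximum degree at most $D$. If both have at most $n$ vertices, then*
$$r(H,F)\le 32k^2(16kD)^{\Delta-1}\,n\le 2k(16kD)^{\Delta}\,n .$$

**Proof.** Put $\delta=1/(8kD)$ and $\alpha=(\delta/2)^{\Delta-1}/(4k)$. Consider a red-blue colouring of the $k$-subsets of a set $V$ of size
$$N=\frac{8kn}{\alpha}=32k^2(16kD)^{\Delta-1}n.$$
If $(V,\dots,V)$ is $(\alpha,\delta)$-dense in red, then Theorem 2, with $V_v=V$ for all $v$, gives a red copy of $H$. Otherwise there are sets $L_1,\dots,L_k$, each of size at least $\alpha N=8kn$, on which red has density less than $\delta$. Lemma 2 then gives a blue copy of $F$. $\Box$

Fox and He [9] showed that, for a fixed linear 3-uniform hypergraph $H$, the number $r(H,K_{m,m,m})$ is polynomial in $m$. Theorem 3 shows that the degree of $H$ governs the exponent, in every uniformity. Write $K^{(k)}(m)$ for the complete $k$-uniform $k$-partite hypergraph with classes of size $m$.

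**Corollary 1.** *Let $H$ be a fixed linear $\Delta$-regular $k$-uniform hypergraph. Then, as $m\to\infty$,*
$$m^{(k-1)\Delta/k-o(1)}\le r\big(H,K^{(k)}(m)\big)= O\big(m^{(k-1)\Delta}\big).$$

**Proof.** The upper bound is Theorem 3 with $D=m^{k-1}$ and $n=O(m)$.

For the lower bound, fix $0<\gamma<(k-1)\Delta/k$ and let $N=\lceil m^{\gamma}\rceil$. Colour each edge of $K_N^{(k)}$ red with probability $p=2k\ln N/m^{k-1}$, and blue otherwise, independently. The expected number of blue copies of $K^{(k)}(m)$ is at most $N^{km}e^{-pm^k}=N^{-km}$. The expected number of red copies of $H$ is at most $(Np^{\Delta/k})^{|V(H)|}$. Both tend to zero. $\Box$

With more colours we can repeat the dichotomy, at the cost of a factor of about $\Delta$ in the exponent for each extra colour. For fixed $k$ and $q$, the result improves on the bound from [5] whenever $q<k$.

**Theorem 4.** *Let $q\ge 2$, and let $H$ be a linear $k$-uniform $k$-partite hypergraph with $n$ vertices and maximum degree at most $\Delta$. Then*
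$$r(H;q)\le 8k\,(8kq\Delta)^{(4k\Delta)^{q-1}}\,n .$$

**Proof.** Put $\delta_{q-1}=1/(8kq\Delta)$. For $j=q-1,\dots,1$, define
$$\alpha_j=\frac1{4k}\left(\frac{\delta_j}2\right)^{\Delta-1},\qquad \delta_{j-1}=\delta_j\alpha_j^k .$$
Since $\delta_j\le1/(8k)$, we have $\alpha_j\ge\delta_j^{2\Delta}$, and so $\delta_{j-1}\ge\delta_j^{4k\Delta}$. Therefore
$$\alpha_1\cdots\alpha_{q-1}\ge\delta_0\ge(8kq\Delta)^{-(4k\Delta)^{q-1}} .$$

Consider a $q$-colouring of $K_N^{(k)}$ with $N\ge8kn/\delta_0$, and suppose that none of the first $q-1$ colours contains $H$. For $j=0,\dots,q-1$ we find sets $V^j_1,\dots,V^j_k$, each of size at least $\alpha_1\cdots\alpha_jN$, on which each of the colours $1,\dots,j$ has density at most $\delta_j$. For $j=0$, take every set to be the whole vertex set.

Suppose that the sets for $j-1$ have been found. Each has at least $8kn$ vertices. Apply Theorem 2 to colour $j$, assigning $V_i^{j-1}$ to the vertices in the $i$th class of $H$. As this colour does not contain $H$, the tuple $(V_1^{j-1},\dots,V_k^{j-1})$ is not $(\alpha_j,\delta_j)$-dense in it. So there are subsets $V_i^j\subseteq V_i^{j-1}$, of relative size at least $\alpha_j$, on which colour $j$ has density less than $\delta_j$. Each earlier colour has density at most $\delta_{j-1}\alpha_j^{-k}=\delta_j$ on these subsets, which completes the step.

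The final sets have size at least $8kn$, and on them the first $q-1$ colours together have density at most $1/(8k\Delta)$. Lemma 2 gives a copy of $H$ in colour $q$. $\Box$

## 4 Lower bound construction

We now show that an exponential dependence on $\Delta$ is necessary in Theorem 1, however large $n$ is. The construction adapts that of Graham, Rödl and Ruciński [13]. We take $H$ to be random and colour the host as a blow-up of a random colouring.

**Theorem 5.** *For each $k\ge2$ there is $c>0$ such that the following holds for all sufficiently large $\Delta$ and all $n$ sufficiently large in terms of $\Delta$. There is a linear $k$-uniform $k$-partite hypergraph $H$ with $n$ vertices and maximum degree at most $\Delta$ such that $r(H)\ge2^{c\Delta}n$.*

**Proof.** Put $T=\lfloor2^{\Delta/(1000k)}\rfloor$, $M=T^2$ and $m=\lfloor n/k\rfloor$.

We first colour the $k$-subsets of $[M]$ red or blue uniformly at random. A $k$-tuple with distinct entries takes the colour of its underlying set, and other tuples have no colour. Fix a colour and sets $S_1,\dots,S_k\subseteq[M]$ of size $T$. The expected number of tuples in $S_1\times\dots\times S_k$ with this colour is at least
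$$\frac12\left(1-\frac{k^2}{T}\right)T^k\ge0.4\,T^k.$$
Each $k$-set accounts for at most $k!$ tuples. By Hoeffding's inequality, the probability that there are fewer than $T^k/4$ such tuples is at most $\exp(-T^k/(25\,k!))$. There are at most $2M^{kT}=2\exp(2kT\ln T)$ choices for the colour and the sets. Since $T$ is large, we may fix a colouring in which each colour appears on at least a quarter of every such product.

A probability distribution on $[M]$ in which no point has mass more than $1/T$ is a convex combination of uniform distributions on $T$-sets. The colouring therefore has the following property.

$(\ast)$ *If $x_1,\dots,x_k$ are independent random elements of $[M]$, none of which takes any value with probability more than $1/T$, then $(x_1,\dots,x_k)$ has each colour with probability at least $1/4$.*

Next we construct $H$. Take disjoint sets $W_1,\dots,W_k$ of size $m$, and choose $s=\lceil\Delta m/4\rceil$ tuples from $W_1\times\dots\times W_k$ uniformly and independently. Call a map $\phi:W_1\cup\dots\cup W_k\to[M]$ *balanced* if it takes each value at most $m/T$ times.

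Fix a balanced $\phi$ and a colour. By $(\ast)$, each chosen tuple is mapped to a tuple of this colour with probability at least $1/4$. By Chernoff's inequality, the probability that this happens for at most $s/8$ of them is at most $e^{-s/32}\le e^{-\Delta m/128}$. There are at most $M^{km}\le2^{\Delta m/500}$ balanced maps. Hence, with probability $1-o(1)$, every balanced map sends more than $s/8$ of the chosen tuples to each colour.

Now delete every chosen tuple which agrees with another in at least two coordinates, or which contains a vertex lying in more than $\Delta$ chosen tuples. A given tuple is deleted with probability at most
$$\frac{k^2s}{m^2}+k\binom{s-1}{\Delta}m^{-\Delta}\le\frac{k^2\Delta}{m}+k\left(\frac e4\right)^{\Delta}<\frac1{100}.$$
By Markov's inequality, with probability at least $0.9$ fewer than $s/8$ tuples are deleted.

Fix an outcome with both properties. Let $H$ have the remaining tuples as its edges, and add isolated vertices to bring its order up to $n$. Then $H$ is linear and $k$-partite, with maximum degree at most $\Delta$. Moreover, every balanced map sends some edge of $H$ to a red tuple and some edge to a blue tuple.

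Finally, split a set of $N=M\lfloor m/T\rfloor$ vertices into $M$ equal blocks, indexed by $[M]$. Give each $k$-set which meets $k$ different blocks the colour of the corresponding $k$-subset of $[M]$, and colour the remaining $k$-sets arbitrarily. For any copy of $H$, the map recording the block of each vertex of $W_1\cup\dots\cup W_k$ is balanced, so the copy has edges of both colours. Thus
$$r(H)>N\ge \frac{Tn}{2k}\ge 2^{c\Delta}n$$
with $c=1/(2000k)$. $\Box$

## 5 Conclusion

Theorems 1 and 5 determine, up to a logarithmic factor in the exponent, how the Ramsey numbers of linear $k$-partite hypergraphs depend on the maximum degree. The logarithm arises because Lemma 2 needs density $O(1/\Delta)$. Corollary 1 shows that it cannot be avoided in the off-diagonal statement, but for bipartite graphs it is unnecessary in the diagonal case [4, 11].

**Problem 1.** *Can the bound in Theorem 1 be improved to $2^{O_k(\Delta)}n$?*

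We used linearity to ensure that, once all other vertices are placed, the conditions on the $k$ vertices of an edge are conditions on each vertex separately. If two edges share a pair of vertices, then failure to embed in red yields only a sparse subhypergraph on which blue is dominant, rather than $k$ sets of vertices. We have not been able to improve (1) in this generality.

**Problem 2.** *Does every $k$-uniform $k$-partite hypergraph with $n$ vertices and maximum degree $\Delta$ have Ramsey number at most $2^{\Delta^{1+o(1)}}n$, for each fixed $k$?*

The second colour is also essential to our proof, since it is what makes a sparse $k$-tuple of sets useful. Our results therefore do not improve the Turán theorem of [5], even for Latin squares. A positive answer to the following question would imply the bound of Problem 2 for any fixed number of colours.

**Problem 3.** *Is there a constant $c=c(k)$ such that every $k$-uniform hypergraph with edge density $\epsilon$ and at least $(\epsilon/2)^{-c\Delta}n$ vertices contains every $k$-uniform $k$-partite hypergraph with $n$ vertices and maximum degree $\Delta$?*

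## References

1. N. Alon and J. H. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.
2. D. Bradač, Z. Hunter and B. Sudakov, Lower bounds for Ramsey numbers of bounded degree hypergraphs, preprint, 2025.
3. V. Chvátal, V. Rödl, E. Szemerédi and W. T. Trotter, The Ramsey number of a graph with bounded maximum degree, *J. Combin. Theory Ser. B* 34 (1983).
4. D. Conlon, Hypergraph packing and sparse bipartite Ramsey numbers, *Combin. Probab. Comput.* 18 (2009).
5. D. Conlon, J. Fox and B. Sudakov, Ramsey numbers of sparse hypergraphs, *Random Structures Algorithms* 35 (2009).
6. D. Conlon, J. Fox and B. Sudakov, Short proofs of some extremal results II, arXiv:1507.00547.
7. D. Conlon, H. Hàn, Y. Person and M. Schacht, Weak quasi-randomness for uniform hypergraphs, *Random Structures Algorithms* 40 (2012).
8. N. Draganić and B. Sudakov, Ramsey numbers of sparse graphs: the power of many cliques, arXiv:2612.02430.
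9. J. Fox and X. He, Independent sets in hypergraphs with a forbidden link, *Proc. London Math. Soc.* 123 (2021).
10. J. Fox, M. Sankar, M. Simkin, J. Tidor and Y. Zhou, Ramsey and Turán numbers of sparse hypergraphs, arXiv:2401.00359.
11. J. Fox and B. Sudakov, Density theorems for bipartite graphs and related Ramsey-type results, *Combinatorica* 29 (2009).
12. R. L. Graham, V. Rödl and A. Ruciński, On graphs with linear Ramsey numbers, *J. Graph Theory* 35 (2000).
13. R. L. Graham, V. Rödl and A. Ruciński, On bipartite graphs with linear Ramsey numbers, *Combinatorica* 21 (2001).
14. Y. Kohayakawa, B. Nagle, V. Rödl and M. Schacht, Weak hypergraph regularity and linear hypergraphs, *J. Combin. Theory Ser. B* 100 (2010).
15. M. Rosenfeld, Another approach to non-repetitive colorings of graphs of bounded degree, *Electron. J. Combin.* 27 (2020).
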